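\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\3}{|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof of the outset of point-vortex diffusion]{Outset of point-vortex diffusion: a short proof by equilibrium fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

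\begin{document}

\begin{abstract}
Duerinckx and Jabin showed that a tagged particle in a smooth point-vortex type system, placed in a background at non-degenerate thermal equilibrium, starts to thermalize according to a Fokker--Planck operator on times $N^\sigma$ with $0<\sigma<\frac1{20}$. We give a short proof of this theorem, with the same hypotheses and the same coefficient. Invariance of the Gibbs measure reduces the problem to one time correlation, which is only needed to leading order. No BBGKY hierarchy and no limiting absorption principle are used. The proof gives an explicit error bound and the larger range $0<\sigma<\frac16$. It also yields the companion theorem on Gaussian equilibria in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Kinetic theory predicts that a tagged vortex among $N$ vortices at equilibrium diffuses across the mean-field streamlines on times of order $N$; see Chavanis~\cite{Ch01,Ch23}. For smooth axisymmetric systems, Duerinckx and Jabin~\cite{DJ} found that the behavior depends on the angular velocity of the mean-field flow.
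\begin{enumerate}[---]
\item \emph{Non-degenerate case.}\\
When the angular velocity is strictly monotone, the predicted Fokker--Planck operator emerges on times $1\ll t\ll N^{1/20}$. This is the first main theorem of that work, \cite[Theorems~1.1 and~3.1]{DJ}, and our aim is to give it a simpler proof.
\smallskip\item \emph{Degenerate case.}\\
When the angular velocity is constant, the equilibrium is Gaussian and the scaling changes, \cite[Theorem~1.2]{DJ}. We recover this result as a by-product.
\end{enumerate}
The remaining result \cite[Theorem~1.3]{DJ} concerns another model, on the torus, and is not considered here.

\subsection{Formal fluctuation analysis}
Let $x_1(t)$ be the tagged particle and $h$ a radial function. The mean-field velocity is tangent to circles, so $\frac{d}{dt}h(x_1(t))=N^{-1/2}J_t$, where the current $J_t$ is linear in the fluctuation of the empirical measure. The proof makes the following three observations rigorous.
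\begin{enumerate}[---]
\item The mean displacement of $h(x_1)$ has size $t/N$, which is of second order in the fluctuations. Under the Gibbs measure, however, it is an exact time integral of a correlation of two currents. A first-order description of each current is then enough.
\smallskip\item The initial law differs from the Gibbs measure weighted by a function of $x_1$ by $O(N^{-1/2})$ in $\Ld^2$. The displacement itself is $O(\sqrt{t/N})$ in $\Ld^2$. By the Cauchy--Schwarz inequality this difference contributes $O(\sqrt t/N)$, which is negligible for $t\gg1$.
\smallskip\item To first order, fluctuations follow the linearized mean-field equation. At high temperature this is a Volterra equation with a small integrable kernel, so the correlation is integrable in time. Its integral is the diffusion coefficient.
\end{enumerate}

\subsection{Point-vortex type systems}
The setting is that of~\cite{DJ}. Let $W\in C^\infty_b(\R^2)$ and $V\in C^\infty(\R^2)$ be radial, and put $K=-\nabla^\bot W$ and $F=-\nabla^\bot V$, where $\bot$ is the rotation by $\frac\pi2$. A prime denotes the derivative in $r=|x|$. The particles solve
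\begin{equation}\label{eq:dyn}
\partial_tx_i=F(x_i)+\tfrac1N\sum_{j=1}^NK(x_i-x_j),\qquad1\le i\le N.
\end{equation}
The flow is global, since $F$ is tangent to circles and $K$ is bounded. It preserves volume and energy, hence also the Gibbs probability measure
\[M_N\,\propto\,\exp\Big(-\beta\sum_{i=1}^NV(x_i)-\tfrac\beta{2N}\sum_{i,j=1}^NW(x_i-x_j)\Big).\]
Let $\tilde M_N(x_2,\ldots,x_N)$ be the probability density given by the same expression with sums restricted to $i,j\ge2$. The initial law is
\[f_N^\circ=f^\circ(x_1)\,\tilde M_N(x_2,\ldots,x_N),\]
where $f^\circ\in C_c^\infty(\R^2)$ is a radial probability density. We write $f_N^1(t)$ for the resulting density of $x_1(t)$. By rotation invariance it is radial, so it equals its angular average.

The mean-field equilibrium $\mu=\mu_\beta$ is the radial probability density such that $\mu\propto e^{-\beta(V+W\ast\mu)}$. Its angular velocity $\Omega=\Omega_\beta$ is defined by
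\begin{equation}\label{eq:Omega}
\Omega:=-\tfrac1r(V+W\ast\mu)',\qquad\text{so that}\qquad\nabla\mu=\beta\Omega\mu\,x,\qquad F+K\ast\mu=\Omega\,x^\bot.
\end{equation}
We set $g:=f^\circ/\mu$, which is a radial function in $C_c^\infty(\R^2)$.

\subsection{Main results}
For $\sigma>0$, let $\bar f_N^1(\tau):=f_N^1(N^\sigma\tau)$.

\begin{theor}[Non-Gaussian setting]\label{th:main}
Suppose that $\nabla(V'/r)\in C^\infty_b(\R^2)$ and let $R>0$. There is $\beta_0=\beta_0(V,W,R)>0$ with the following property. If $0<\beta\le\beta_0$ and
\begin{equation}\label{eq:nondeg}
|\Omega'(r)|\ge\tfrac1R(r\wedge1)\qquad\text{for all $r\ge0$},
\end{equation}
then for every $\sigma\in(0,\frac16)$, in the sense of distributions on $\R^+\times\R^2$,
\begin{equation}\label{eq:main}
N^{1-\sigma}\partial_\tau\bar f_N^1~\xrightarrow{N\uparrow\infty}~\tfrac1r\partial_r\Big(ra_\beta(r)\big(\partial_r-(\log\mu)'\big)f^\circ\Big).
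\end{equation}
The coefficient $a_\beta$ is bounded, nonnegative, and given by~\eqref{eq:a} below.
\end{theor}

The other two conditions on $\Omega$ in~\cite{DJ}, monotonicity and $|\Omega''(0)|\ge\frac1R$, follow from~\eqref{eq:nondeg}. The positivity of $a_\beta$ stated and proved there also means $a_\beta\ge0$; the hypotheses allow $W=0$, for which $a_\beta=0$.

\begin{theor}[Gaussian setting]\label{th:Gauss}
Suppose that $\beta\|W\|_{\Ld^\infty}\le\frac1{40}$ and that $V+W\ast\mu=\frac R2|x|^2$ for some $R>0$. Then for every $\sigma>0$, in the sense of distributions on $\R^+\times\R^2$,
\[N^{1-2\sigma}\partial_\tau^2\bar f_N^1~\xrightarrow{N\uparrow\infty}~\Div(A\nabla f^\circ),\qquad A(x):=\int_{\R^2}\Big(\fint_{\mathbb S^1}K(x-|y|e)\,de\Big)^{\otimes2}\mu(y)\,dy.\]
Since $f^\circ$ is radial, this limit is in fact zero.
\end{theor}

\subsection{Comparison to earlier work}
The only previous proof of Theorem~\ref{th:main} that we know of is the original one, for $\sigma<\frac1{20}$. It adapts the method of Duerinckx and Saint-Raymond~\cite{DSR} for plasmas. Cumulants are bounded through sharp asymptotics of partition functions, and their hierarchy is truncated in weighted negative Sobolev spaces. The three-particle cumulant contributes at leading order. Passing to the limit then requires limiting absorption principles and an analysis of products of two singular resolvents. None of these steps is needed below. Beyond textbook facts, our only external input is the martingale inequality~\eqref{eq:Rio}.

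The timescale $t\sim N$ has since been reached for simplified models: by Duerinckx and Le Bihan~\cite{DLB} for a truncated hierarchy with noise, and by Bodineau and Le Bris~\cite{BLB} for a tagged particle in a free gas. The latter work also argues on trajectories near a stationary measure, without a hierarchy. Neither covers~\eqref{eq:dyn}, and we do not reach that timescale.

Our ingredients are classical, and the contribution lies in combining them. Green--Kubo formulas and fluctuation fields underlie the formal derivations in~\cite{Kl,Ch01,Ch23}. The linearized evolution of fluctuations on bounded times goes back to Braun and Hepp~\cite{BH}. The exponential moment bound inside Lemma~\ref{lem:mom} is a case of an estimate of Jabin and Wang~\cite{JW}, and we follow its martingale proof by Lim, Lu and Nolen~\cite{LLN}; see~\cite{DJ26} for singular potentials. Lemma~\ref{lem:cav} is an elementary instance of the cavity method~\cite{Ta}. The Volterra approach to linear damping is standard~\cite{MV}; for inhomogeneous equilibria see~\cite{BOY,FHR}.

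\section{Rigorous fluctuation analysis}\label{sec:fluct}

In this section we only assume that $\beta\|W\|_{\Ld^\infty}\le\frac1{40}$, that $\mu$ has finite moments of all orders, and that $|\Omega(x)|\lesssim\langle x\rangle:=(1+|x|^2)^{1/2}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $V,W,R,\beta,f^\circ$, but never on $N$ or $t$.

\subsection{Fluctuation field}
We write $\E$ and $\|\cdot\|_p$ for the expectation and the $\Ld^p$ norm when the initial configuration has law $M_N$. Under this law the dynamics is stationary. Set
\[\e:=N^{-\frac12},\qquad\eta:=\e\sum_{j=1}^N(\delta_{x_j}-\mu),\qquad\text{so that}\qquad\e\sum_{j=1}^N\delta_{x_j}=\e^{-1}\mu+\eta.\]
For functions $\phi(x,y)$ and $G(x,y,z)$, define
\[J[\phi]:=\int\phi(x_1,y)\,d\eta(y),\qquad Q[G]:=\iint G(x_1,y,z)\,d\eta(y)\,d\eta(z).\]
Their values at time $t$ along~\eqref{eq:dyn} are denoted by $J_t[\phi]$ and $Q_t[G]$. We also use the pairing $\langle u,v\rangle_\mu:=\int uv\mu$ and the operators
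\[D:=\Omega\,x^\bot\cdot\nabla=\Omega\,\partial_\theta,\qquad\Wc u:=W\ast(u\mu),\qquad B:=\Id+\beta\Wc.\]
All three commute with rotations. On functions of $(x,y)$, the operators $\Wc$ and $B$ act in~$y$.

\subsection{A priori equilibrium estimates}

\begin{lem}[Moments]\label{lem:mom}
If $|\phi(x,y)|\le1$ and $|G(x,y,z)|\le\langle y\rangle$, then
\[\|J[\phi]\|_4+\|Q[G]\|_4\lesssim1.\]
\end{lem}

\begin{proof}
We use Rio's inequality~\cite[Theorem~2.1]{Rio}: for $p\ge2$, any martingale differences $d_1,\ldots,d_n\in\Ld^p$ satisfy
\begin{equation}\label{eq:Rio}
\Big\|\sum_id_i\Big\|_{\Ld^p}^2\le(p-1)\sum_i\|d_i\|_{\Ld^p}^2.
\end{equation}

\step1 Independent particles.\\
Let $\3\cdot\3_p$ be the norm of $\Ld^p(\mu^{\otimes N})$. Let $\bar G$ be obtained from $G$ by centering with respect to $\mu$ in $y$ and then in $z$. Then
\[Q[G]=\tfrac1N\sum_{i,j=1}^N\bar G(x_1,x_i,x_j).\]
Put $\Lambda_p:=\max_{i,j}\3\bar G(x_1,x_i,x_j)\3_p$. At most $3N$ terms have $i=j$ or $1\in\{i,j\}$. The terms with $2\le i<j$ add up to $\sum_jd_j$, where $d_j:=\sum_{2\le i<j}\bar G(x_1,x_i,x_j)$ are martingale differences. Given $(x_1,x_j)$, each $d_j$ is a sum of independent centered variables. Applying~\eqref{eq:Rio} twice gives $\3\sum_jd_j\3_p\le(p-1)N\Lambda_p$. The terms with $2\le j<i$ obey the same bound, so
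\begin{equation}\label{eq:Qp}
\3Q[G]\3_p\le3p\,\Lambda_p,\qquad p\ge2.
\end{equation}
In particular $\3Q[G]\3_8\lesssim1$. A single application of~\eqref{eq:Rio} gives $\3J[\phi]\3_8\lesssim1$.

\step2 Change of measure.\\
Let $Q_W:=Q[W(y-z)]$. Expanding $Q_W$ and using $\mu\propto e^{-\beta(V+W\ast\mu)}$, we find
\[M_N=Z^{-1}e^{-\frac\beta2Q_W}\mu^{\otimes N},\qquad Z:=\int e^{-\frac\beta2Q_W}\mu^{\otimes N}.\]
For this kernel $\Lambda_p\le4\|W\|_{\Ld^\infty}$, so~\eqref{eq:Qp} gives $\3\beta Q_W\3_p\le\frac3{10}p$. As $p^p\le e^pp!$ and $\frac{3e}{10}<1$, summing the exponential series yields $\int e^{\beta|Q_W|}\mu^{\otimes N}\lesssim1$. Jensen's inequality gives $Z\gtrsim1$. Hence $\3M_N/\mu^{\otimes N}\3_2\lesssim1$, and the Cauchy--Schwarz inequality gives $\|\cdot\|_4\lesssim\3\cdot\3_8$.
\end{proof}

Decoupling one particle from the others gives both a description of the initial law and the covariance of $\eta$.

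\begin{lem}[Cavity estimates]\label{lem:cav}$ $
\begin{enumerate}[(i)]
\item The density $\rho:=f_N^\circ/M_N$ satisfies $\|\rho-g(x_1)\|_2\lesssim\e$.
\smallskip\item If $|\chi(x,y)|,|\psi(x,y)|\le1$ and $\int\chi(x,y)\mu(y)\,dy=0$ for all $x$, then
\[\E\big[J[B\chi]\,J[\psi]\big]=\iint\chi\psi\,\mu^{\otimes2}+O(\e).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi_j:=\beta\e\,(W\ast\eta)(x_j)$, so that $|\xi_j|\le1$. Since $\xi_1=\beta\e J[W(x-y)]$, Lemma~\ref{lem:mom} and exchangeability give $\|\xi_j\|_4\lesssim\e$. Multiplying $M_N$ by $e^{\xi_j}$ replaces the interaction of $x_j$ with the other particles by $W\ast\mu(x_j)$. Therefore
\begin{equation}\label{eq:cav}
e^{\xi_j}M_N=\E[e^{\xi_j}]\;\mu(x_j)\,\tilde M_N\big((x_i)_{i\ne j}\big).
\end{equation}
For $j=1$ this reads $\rho=g(x_1)e^{\xi_1}/\E[e^{\xi_1}]$, which implies~(i).

For $j\ge2$, the variable $J[\psi]-\e\psi(x_1,x_j)$ does not depend on $x_j$. As $\chi$ is centered, \eqref{eq:cav} gives
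\[\E\Big[e^{\xi_j}\chi(x_1,x_j)\big(J[\psi]-\e\psi(x_1,x_j)\big)\Big]=0.\]
Writing $e^{\xi_j}=1+\xi_j+O(\xi_j^2)$ and using Lemma~\ref{lem:mom}, we obtain
\[\E\big[(1+\xi_j)\chi(x_1,x_j)J[\psi]\big]=\e\,\E[(\chi\psi)(x_1,x_j)]+O(\e^2).\]
For $j=1$ the same relation holds trivially with error $O(1)$. Multiply by $\e$ and sum over $j$; the errors add up to $O(\e)$. With $u(x):=\int(\chi\psi)(x,y)\mu(y)\,dy$, the two sums that appear are
\begin{align*}
\e\sum_j(1+\xi_j)\chi(x_1,x_j)&=J[B\chi]+\beta\e\,Q[\chi(x,y)W(y-z)],\\
\e^2\sum_j(\chi\psi)(x_1,x_j)&=u(x_1)+\e J[\chi\psi].
\end{align*}
By exchangeability, $\E[u(x_1)]=\int u\mu+\e\,\E[J[u(y)]]$. Item~(ii) now follows from Lemma~\ref{lem:mom}.
\end{proof}

\subsection{Evolution of fluctuations}

\begin{lem}[Linearization]\label{lem:lin}
Let $\phi(x,y)$ be of class $C^1$, with $|\phi|+|\nabla\phi|$ bounded by a polynomial. Along every trajectory,
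\[\tfrac d{dt}J_t[\phi]=J_t[\Lc\phi]+\e\,Q_t[G_\phi],\]
where $\Lc:=D_x+BD_y$ and
\[G_\phi(x,y,z):=\nabla_x\phi(x,y)\cdot K(x-z)+\nabla_y\phi(x,y)\cdot K(y-z).\]
\end{lem}

\begin{proof}
By~\eqref{eq:Omega}, each particle moves in the velocity field $U:=\Omega x^\bot+\e K\ast\eta$. Hence
\[\tfrac d{dt}J[\phi]=\int\nabla_x\phi(x_1,y)\cdot U(x_1)\,d\eta(y)+\int\nabla_y\phi(x_1,y)\cdot U(y)\,d(\eta+\e^{-1}\mu)(y).\]
The two integrals against $\eta$ add up to $J[D_x\phi+D_y\phi]+\e Q[G_\phi]$. For the integral against $\mu$, set $u:=\phi(x_1,\cdot)$. We have $\int(Du)\mu=0$. Integrating by parts and using~\eqref{eq:Omega},
\begin{align*}
\int\nabla u(y)\cdot K(y-z)\,\mu(y)\,dy&=\int\nabla^\bot u(y)\cdot\nabla W(y-z)\,\mu(y)\,dy\\
&=-\int W(y-z)\,\nabla^\bot u(y)\cdot\nabla\mu(y)\,dy~=~\beta\,\Wc Du(z).
\end{align*}
The integral against $\e^{-1}\mu$ therefore equals $\beta J[\Wc D_y\phi]$.
\end{proof}

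\subsection{Reduction to a time correlation}
For radial $h\in C_c^\infty(\R^2)$, set
\[\phi^h(x,y):=\nabla h(x)\cdot K(x-y).\]
Since $Dh=0$, the rescaled displacement of the tagged particle is
\begin{equation}\label{eq:Y}
Y_t^h:=\sqrt N\big(h(x_1(t))-h(x_1(0))\big)=\int_0^tJ_s[\phi^h]\,ds.
\end{equation}
For a second radial function $w\in C_c^\infty(\R^2)$, define
\begin{equation}\label{eq:I}
I_t(w,h):=\int_0^t(t-s)\,\E\big[J_0[\phi^w]J_s[\phi^h]\big]\,ds=\int_0^t\E\big[J_0[\phi^w]\,Y_s^h\big]\,ds.
\end{equation}
The next lemma replaces the BBGKY hierarchy.

\begin{lem}[Green--Kubo reduction]\label{lem:GK}
For all $t\ge0$, we have $\|Y_t^h\|_2^2=2I_t(h,h)$ and
\[\Big|N\int h\,(f_N^1(t)-f^\circ)+I_t(g,h)\Big|\lesssim\|Y_t^h\|_2.\]
\end{lem}

\begin{proof}
The identity follows from~\eqref{eq:Y} and stationarity. By Lemma~\ref{lem:cav}(i),
\[N\int h\,(f_N^1(t)-f^\circ)=\sqrt N\,\E[\rho\,Y_t^h]=\sqrt N\,\E[g(x_1(0))\,Y_t^h]+O(\|Y_t^h\|_2).\]
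Let $\ell(r):=-\int_r^\infty gh'$, so that $\nabla\ell=g\nabla h$ and $g(x_1(s))J_s[\phi^h]=J_s[\phi^\ell]$. Combining~\eqref{eq:Y} with $\sqrt Ng(x_1(0))=\sqrt Ng(x_1(s))-Y_s^g$ gives
\[\sqrt N\,g(x_1(0))\,Y_t^h=\sqrt N\,Y_t^\ell-\int_0^t\!\!\int_0^sJ_{s'}[\phi^g]\,J_s[\phi^h]\,ds'\,ds.\]
By stationarity, $Y_t^\ell$ has mean zero and the double integral has mean $I_t(g,h)$.
\end{proof}

\section{Non-degenerate case: outset of thermalization}

We now prove a quantitative form of Theorem~\ref{th:main}. For $x\ne0$, define the bare and the screened radial force by
\[H_0(x,y):=\tfrac x{|x|}\cdot K(x-y),\qquad H_\beta:=B^{-1}H_0=\sum_{n\ge0}(-\beta\Wc)^nH_0,\]
and set both to zero at $x=0$. On $\Ld^2(\mu^{\otimes2})$, let $iL_\beta^2:=D\otimes\Id+\Id\otimes DB$.

\begin{theor}\label{th:quant}
Under the assumptions of Theorem~\ref{th:main}, there is a bounded continuous function $a_\beta:(0,\infty)\to[0,\infty)$ such that, for almost every $x$,
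\begin{equation}\label{eq:a}
a_\beta(|x|)=\lim_{\delta\downarrow0}\int H_0(x,y)\,\big[(iL_\beta^2+\delta)^{-1}H_\beta\big](x,y)\,\mu(y)\,dy.
\end{equation}
For all radial $h\in C^\infty_c(\R^2)$, $N\ge2$, and $t\ge0$,
\begin{equation}\label{eq:quant}
\Big|N\int h\,(f_N^1(t)-f^\circ)+t\int a_\beta\,g'h'\mu\Big|\,\lesssim_h\,1+t^\frac12+N^{-\frac12}t^4.
\end{equation}
The constant depends on $h$ only through bounds on its $C^2$ norm and on its support. In particular, \eqref{eq:main} holds for $0<\sigma<\frac16$.
\end{theor}

\begin{rem}
This is the coefficient of \cite[Theorem~3.1]{DJ}. In the notation used there, $iL_\beta=D$, $iT_\beta=D\Wc$, and $W_\beta(x,\cdot)=B^{-1}W(x-\cdot)$. That statement also takes a real part and integrates over the direction of $x$, with the measure on the circle understood as normalized. Neither operation changes~\eqref{eq:a}, which is real and radial.
\end{rem}

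\subsection{Preliminary linear analysis}
Let $\beta\le1$. In this subsection, $C$ denotes constants that depend only on $V,W,R$, and not on $\beta$. Radial profiles are extended evenly to $r\in\R$. A smooth radial function $w$ satisfies
\begin{equation}\label{eq:even}
\frac{w'(r)}r=\int_0^1w''(sr)\,ds=\int_0^1s\,\Delta w(sx)\,ds,
\end{equation}
and the first equality holds for any even $C^2$ function on $\R$.

We first collect bounds on the equilibrium. By~\eqref{eq:even} for $W\ast\mu$ and the assumption on $V$,
\[|\Omega|\le C\langle r\rangle,\qquad|\nabla^j\Omega|\le C\quad\text{for $1\le j\le5$}.\]
By~\eqref{eq:nondeg}, $\Omega'$ has constant sign on $(0,\infty)$. This sign is negative, since otherwise $\mu$ would eventually increase. Thus $-\Omega\ge\frac rR-C$, and $\mu$ decays faster than any Gaussian. In particular, Section~\ref{sec:fluct} applies once $\beta\|W\|_{\Ld^\infty}\le\frac1{40}$.

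Let $m:=(\int r^6\mu)^{1/6}$. The identity $0=\int\Div(r^3\mu\,x)=\int(5r^3+\beta r^5\Omega)\mu$ and H\"older's inequality give $m^6\le Cm^5+C\beta^{-1}m^3$, hence $m\le C\beta^{-1/3}$. From $\mu'=\beta r\Omega\mu$ we get $|\mu'|+|\mu''|\le C(1+\beta^2\langle r\rangle^4)\mu$. It follows that
\begin{equation}\label{eq:mu}
\int_{\R^2}\langle r\rangle^2\big(\mu+|\mu'|+|\mu''|\big)\le C\beta^{-\frac23},\qquad\|\mu\|_{C^3([0,1])}\le C.
\end{equation}
For the second bound we used that $\int\mu=1$ and that $(\log\mu)'$ is bounded in $C^2([0,1])$.

Let $\Phi_t(y)$ be the rotation of $y$ by the angle $t\Omega(y)$, and set $T_tu:=u\circ\Phi_t$. Then $\partial_tT_tu=DT_tu$ and $|\nabla\Phi_t(y)|\le C(1+t)\langle y\rangle$. Let $X:=C^3_b(\R^2)$. We call a function \emph{angularly centered} if it has mean zero on every circle around the origin.

\begin{lem}[Phase mixing]\label{lem:mix}
Let $\|u\|_X\le1$, and let $v\in C^3(\R^2)$ be angularly centered with $|\nabla^jv(y)|\le\langle y\rangle^2$ for $0\le j\le3$. Then, for all $t\ge0$,
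\[|\langle v,T_tu\rangle_\mu|\le C\beta^{-\frac23}(1+t)^{-2}.\]
\end{lem}

\begin{proof}
For $t\le1$ this follows from~\eqref{eq:mu}, so let $t\ge1$. For $r\in\R$, let $u_k(r)$ be the $k$th Fourier coefficient of $\theta\mapsto u(r\cos\theta,r\sin\theta)$, and define $v_k(r)$ in the same way. These are $C^3$ functions with the parity of $k$. Their derivatives up to order three are bounded by $C$ and $C\langle r\rangle^2$ respectively, uniformly in $k$. Moreover $v_0=0$, and $u_k(0)=0$ for $k\ne0$. By Parseval's identity,
\[\langle v,T_tu\rangle_\mu=2\pi\sum_{k\ne0}\int_0^\infty e^{ikt\Omega}\,\Omega'\,p_k\,dr,\qquad p_k:=\frac r{\Omega'}\,u_kv_{-k}\,\mu.\]
The function $p_k$ is even and vanishes at $0$. With $q_k:=p_k'/\Omega'$, two integrations by parts give
\[\int_0^\infty e^{ikt\Omega}\,\Omega'\,p_k\,dr=\frac1{(ikt)^2}\Big(e^{ikt\Omega(0)}q_k(0)+\int_0^\infty e^{ikt\Omega}q_k'\,dr\Big).\]
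On $[0,1]$, the function $r/\Omega'$ is bounded in $C^3$ by~\eqref{eq:nondeg} and~\eqref{eq:even}, hence so is $p_k$. By~\eqref{eq:even} again, $q_k=(r/\Omega')(p_k'/r)$ is bounded in $C^1([0,1])$. On $[1,\infty)$, the function $1/\Omega'$ is bounded in $C^2$, so that $|q_k'|\le Cr\langle r\rangle^2(\mu+|\mu'|+|\mu''|)$. By~\eqref{eq:mu}, the $k$th term is thus at most $C\beta^{-2/3}(kt)^{-2}$, and we sum over $k$.
\end{proof}

\begin{lem}[Linearized evolution]\label{lem:S}
If $\beta$ is small enough in terms of $V,W,R$, there are linear maps $S_t:X\to C^1(\R^2)$, commuting with rotations, with the following properties. For $u\in X$, the function $S_tu(y)$ is $C^1$ in $(t,y)$ and satisfies $\partial_tS_tu=BDS_tu$ and $S_0u=u$. Moreover,
\begin{equation}\label{eq:S1}
|S_tu(y)|\le2\|u\|_X,\qquad|\nabla S_tu(y)|\le C(1+t)\langle y\rangle\|u\|_X.
\end{equation}
Finally, there is $\kappa\ge0$ with $\int_0^\infty(1+t)^{1/2}\kappa(t)\,dt<\infty$ such that, for all angularly centered $v\in X$,
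\begin{equation}\label{eq:S2}
|\langle v,S_tu\rangle_\mu|\le\kappa(t)\|u\|_X\|v\|_X.
\end{equation}
\end{lem}

\begin{proof}
Set $P_t:=\beta\Wc DT_t$. An integration by parts in the angle gives
\[\partial^\alpha P_tu(x)=-\beta\,\big\langle D[(\partial^\alpha W)(x-\cdot)],\,T_tu\big\rangle_\mu,\qquad|\alpha|\le3.\]
The function $D[(\partial^\alpha W)(x-\cdot)]$ is angularly centered. Its derivatives up to order three are bounded by $C\langle y\rangle^2$, uniformly in $x$. Lemma~\ref{lem:mix} yields
\[\|P_t\|_{X\to X}\le C\beta^\frac13(1+t)^{-2}.\]
Also, $t\mapsto P_t$ is norm-continuous, because $|\partial_tT_tu|\le C\langle y\rangle^2\|u\|_X$.

Choose $\beta$ so small that $\int_0^\infty(1+t)^{1/2}\|P_t\|\,dt\le\frac12$, and let $\star$ denote convolution in time on $\R^+$. As the weight is submultiplicative, the series $\Gamma:=\sum_{n\ge1}P^{\star n}$ converges in the weighted $\Ld^1$ norm. It also converges uniformly, since $\|P^{\star n}_t\|\le2^{1-n}\sup_s\|P_s\|$. Thus $\Gamma$ is continuous and
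\[\Gamma=P+P\star\Gamma,\qquad\int_0^\infty(1+t)^\frac12\|\Gamma_t\|\,dt\le1.\]
Define
\begin{equation}\label{eq:Sdef}
S_tu:=T_tu+\int_0^tT_{t-s}\Gamma_su\,ds.
\end{equation}
The bounds~\eqref{eq:S1} follow from the bound on $\nabla\Phi_t$. We have $\beta\Wc DS_t=(P+P\star\Gamma)_t=\Gamma_t$, hence $\partial_tS_tu=DS_tu+\Gamma_tu=BDS_tu$. Lemma~\ref{lem:mix} gives~\eqref{eq:S2} with
\[\kappa(t):=C\beta^{-\frac23}\Big((1+t)^{-2}+\int_0^t(1+t-s)^{-2}\|\Gamma_s\|\,ds\Big).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:quant}}
Fix $\beta_0\le1$ such that $\beta_0\|W\|_{\Ld^\infty}\le\frac1{40}$ and Lemma~\ref{lem:S} applies for $\beta\le\beta_0$. Implicit constants may now depend on $h$ as in the statement.

\step1 Construction of the coefficient.\\
Since $W$ is radial,
\begin{equation}\label{eq:radial}
x\cdot K(x-y)=x^\bot\cdot\nabla W(x-y)=y^\bot\cdot\nabla W(x-y)=-\partial_{\theta_y}W(x-y).
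\end{equation}
Hence $H_0(x,\cdot)$ is angularly centered. So is $H_\beta(x,\cdot)$, because $\Wc$ commutes with rotations. Both functions are bounded in $X$ and depend continuously on $x\ne0$. For $H_\beta$ this follows from $H_\beta=H_0-\beta\Wc H_\beta$, as $\Wc$ maps $\Ld^\infty$ to $X$. Therefore
\[c_t(x):=\big\langle H_\beta(x,\cdot),\,S_t[H_0(\Phi_t(x),\cdot)]\big\rangle_\mu\]
is radial, is continuous for $x\ne0$, and satisfies $|c_t|\lesssim\kappa(t)$. We define
\[a_\beta:=\int_0^\infty c_t\,dt,\]
a bounded continuous function of $r>0$. Formula~\eqref{eq:a} is checked in Step~4.

\step2 Computation of the time correlation.\\
Set $\phi_t^h(x,\cdot):=S_t[\phi^h(\Phi_t(x),\cdot)]$. The map $x\mapsto\phi^h(x,\cdot)\in X$ is $C^1$ with compact support. By Lemma~\ref{lem:S}, the function $\phi_t^h$ is then $C^1$ in $(t,x,y)$, with
\[\partial_t\phi_t^h=\Lc\phi_t^h,\qquad|\phi_t^h|\lesssim1,\qquad|\nabla_{x,y}\phi_t^h|\lesssim(1+t)\langle y\rangle.\]
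Lemma~\ref{lem:lin} gives $\frac d{ds}J_s[\phi^h_{t-s}]=\e Q_s[G_{\phi^h_{t-s}}]$. Integrating over $[0,t]$, and using stationarity and Lemma~\ref{lem:mom}, we obtain
\[\big\|J_t[\phi^h]-J_0[\phi_t^h]\big\|_2\lesssim\e(1+t)^2.\]
Let $w\in\{g,h\}$. We have $\phi^w=B[w'(x)H_\beta]$ and $\phi_t^h(x,\cdot)=h'(x)S_t[H_0(\Phi_t(x),\cdot)]$. Lemma~\ref{lem:cav}(ii), with $\chi=w'(x)H_\beta$ and $\psi=\phi_t^h$, then yields
\begin{equation}\label{eq:corr}
\E\big[J_0[\phi^w]J_t[\phi^h]\big]=\int c_t\,w'h'\mu+O\big(\e(1+t)^2\big).
\end{equation}

\step3 Proof of~\eqref{eq:quant}, of $a_\beta\ge0$, and of~\eqref{eq:main}.\\
Let $E(t):=1+t^{1/2}+\e t^4$. We have
\[\Big|\int_0^t(t-s)\,c_s\,ds-ta_\beta\Big|\lesssim\int_0^\infty(s\wedge t)\,\kappa(s)\,ds\le t^\frac12\int_0^\infty s^\frac12\kappa(s)\,ds.\]
Inserting~\eqref{eq:corr} into~\eqref{eq:I} therefore gives
\begin{equation}\label{eq:Ifin}
I_t(w,h)=t\int a_\beta\,w'h'\mu+O(E(t)).
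\end{equation}
For $w=h$, this and Lemma~\ref{lem:GK} give $\|Y_t^h\|_2^2\lesssim t+E(t)\lesssim E(t)^2$. The case $w=g$, again with Lemma~\ref{lem:GK}, then proves~\eqref{eq:quant}.

Next, $I_t(h,h)=\frac12\|Y_t^h\|_2^2\ge0$. Divide~\eqref{eq:Ifin} by $t=N^{1/7}$ and let $N\uparrow\infty$ to get $\int a_\beta|h'|^2\mu\ge0$. As $h'$ can be any element of $C_c^\infty((0,\infty))$, we conclude that $a_\beta\ge0$.

Both sides of~\eqref{eq:main} are radial, so it suffices to test with $\varphi\in C_c^\infty([0,\infty)\times\R^2)$ radial in $x$. Applying~\eqref{eq:quant} with $h=\partial_\tau\varphi(\tau,\cdot)$ and $t=N^\sigma\tau$, we find
\begin{align*}
N^{1-\sigma}\iint\varphi\,\partial_\tau\bar f_N^1&=-N^{1-\sigma}\iint\partial_\tau\varphi\,(\bar f_N^1-f^\circ)\\
&=\iint\tau\,a_\beta\,g'\,\partial_\tau\varphi'\,\mu+O\big(N^{-\frac\sigma2}+N^{3\sigma-\frac12}\big).
\end{align*}
For $0<\sigma<\frac16$ the right-hand side tends to $-\iint a_\beta\,g'\varphi'\mu$. Since $\mu g'=(\partial_r-(\log\mu)')f^\circ$, this is~\eqref{eq:main}.

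\step4 Resolvent form of the coefficient.\\
On $\Ld^2(\mu)$, the operator $D$ generates the unitary group $T_t$. The operator $D\Wc$ is bounded, since $|D\Wc u(x)|\lesssim\langle x\rangle^2\|u\|_{\Ld^2(\mu)}$. Hence $DB=D+\beta D\Wc$ generates a group. This group conserves the equivalent norm $\langle u,Bu\rangle_\mu^{1/2}$, because $\langle DBu,Bu\rangle_\mu=0$ for real $u$ in the domain. It is thus uniformly bounded, and for all $\delta>0$,
\[\big[(iL_\beta^2+\delta)^{-1}H_\beta\big](x,\cdot)=\int_0^\infty e^{-\delta t}\,e^{-tDB}[H_\beta(\Phi_{-t}(x),\cdot)]\,dt.\]
The adjoint of $e^{-tDB}$ is generated by $D+\beta\Wc D$, where $\Wc D$ extends to the bounded operator $-(D\Wc)^*$. Its Dyson series is $T+T\star P+T\star P\star P+\ldots$, which agrees on $X$ with~\eqref{eq:Sdef}. The integral in~\eqref{eq:a} therefore equals
\[\int_0^\infty e^{-\delta t}\big\langle S_t[H_0(x,\cdot)],H_\beta(\Phi_{-t}(x),\cdot)\big\rangle_\mu\,dt=\int_0^\infty e^{-\delta t}c_t(\Phi_{-t}(x))\,dt=\int_0^\infty e^{-\delta t}c_t(x)\,dt.\]
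As $\delta\downarrow0$ this tends to $a_\beta(|x|)$ by dominated convergence. Theorems~\ref{th:quant} and~\ref{th:main} are proved.\qed

\section{Degenerate case: rigid rotation}

Here $\Omega=-R$ and $D=-R\,\partial_\theta$, and Section~\ref{sec:fluct} applies. As in the usual proof of the mean ergodic theorem, we approximate the current by a time derivative.

\begin{proof}[Proof of Theorem~\ref{th:Gauss}]
The vector field $x\mapsto\fint_{\mathbb S^1}K(x-re)\,de$ is the orthogonal gradient of a radial function. It is thus orthogonal to $\nabla f^\circ$, and $A\nabla f^\circ=0$.

Let $h\in C_c^\infty(\R^2)$ be radial and let $\delta>0$. Choose a radial mollifier $\zeta\in C_c^\infty(\R^2)$ with $\|K-K\ast\zeta\|_{\Ld^\infty}\le\delta$, and set
\[\psi(x,y):=\frac{h'(x)}{\beta R|x|}\,\frac{\zeta(x-y)}{\mu(y)}.\]
This function is smooth by~\eqref{eq:even} and has compact support. It is invariant under joint rotations of $x$ and $y$, so $(D_x+D_y)\psi=0$. Now $D$ commutes with $\Wc$, and~\eqref{eq:radial} applied to $W\ast\zeta$ gives
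\[\Lc\psi=\beta D_y\Wc\psi=-\tfrac{h'(x)}{|x|}\,\partial_{\theta_y}(W\ast\zeta)(x-y)=\nabla h(x)\cdot(K\ast\zeta)(x-y).\]
Hence $|\phi^h-\Lc\psi|\lesssim_h\delta$. By~\eqref{eq:Y} and Lemma~\ref{lem:lin},
\[Y_t^h=J_t[\psi]-J_0[\psi]-\e\int_0^tQ_s[G_\psi]\,ds+\int_0^tJ_s[\phi^h-\Lc\psi]\,ds.\]
Lemma~\ref{lem:mom} gives $\|Y_t^h\|_2\lesssim_hC_\delta(1+\e t)+\delta t$. Using the second expression in~\eqref{eq:I} and Lemma~\ref{lem:GK}, we deduce
\[N\Big|\int h\,(f_N^1(t)-f^\circ)\Big|\lesssim_h(1+t)\big(C_\delta(1+\e t)+\delta t\big),\]
uniformly for $h$ in bounded subsets of $C_c^\infty(\R^2)$. Take $t=N^\sigma\tau$, divide by $N^{2\sigma}$, and let $N\uparrow\infty$ and then $\delta\downarrow0$. Since $\bar f_N^1-f^\circ$ is radial, this shows that $N^{1-2\sigma}(\bar f_N^1-f^\circ)\to0$ in the sense of distributions. Differentiating twice in $\tau$ concludes the proof.
\end{proof}

\end{document}
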